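\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ot}{\Omega_T}
\newcommand{\oo}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A biological network formation model]{Short proofs of partial regularity and of life-span estimates for a biological network formation model}
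\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B65, 35A01, 35M33, 35Q92.}
\keywords{Biological network formation, cubic nonlinearity, partial regularity, heat potential, life-span.}

\begin{abstract}
We give a short, self-contained proof of X. Xu's partial regularity theorem for the system $-\dv[(I+\m\otimes\m)\nabla p]=S(x)$, $\partial_t\m-D^2\Delta\m-E^2(\m\cdot\nabla p)\nabla p+|\m|^{2(\gamma-1)}\m=0$ in dimensions two and three. The function $|\m|^2$ is controlled by the heat potential of the energy density of $p$, and a bound on the averages of $|\m|^4$ forces that energy to decay. An induction on the radius combines the two facts. No $\varepsilon$-regularity theorem, higher integrability estimate or Campanato iteration is needed. The same bound on $|\m|^2$ gives a brief proof of Xu's life-span theorem, with a smallness threshold that is independent of the length of the time interval.
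\end{abstract}
\maketitle

\section{Introduction}
Leaf veins and blood vessels adapt to the flow they carry. In the continuum model that goes back to Hu and Cai \cite{HC}, this feedback is described by a pressure $p$ and a conductance vector $\m$. Let $\Omega\subset\RN$, $N\geq2$, be a bounded domain, let $T>0$, and write $\ot=\Omega\times(0,T)$. The problem is
\begin{align}
-\dv[(I+\m\otimes\m)\nabla p]&=S(x)&&\text{in }\ot,\label{e1}\\
\partial_t\m-D^2\Delta\m&=E^2(\m\cdot\nabla p)\nabla p-|\m|^{2(\gamma-1)}\m&&\text{in }\ot,\label{e2}\\
p=0,\quad\m&=0&&\text{on }\partial\Omega\times(0,T),\label{e3}\\
\m(\cdot,0)&=\m_0&&\text{in }\Omega.\label{e4}
\end{align}
We keep the hypotheses of Xu \cite{X}, with their labels, and his notion of solution:
\begin{enumerate}
\item[(H1)] $\partial\Omega$ is Lipschitz;
\item[(A1)] $S\in L^q(\Omega)$ with $q>\frac N2$;
\item[(A2)] $D,E>0$ and $\gamma>\frac12$;
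\item[(A3)] $\m_0\in(W^{1,2}_0(\Omega)\cap L^\infty(\Omega))^N$;
\item[(A4)] $N\in\{2,3\}$.
\end{enumerate}

\begin{definition}
We call $(\m,p)$ a weak solution of \eqref{e1}--\eqref{e4} when:
\begin{enumerate}
\item[(D1)] $\m\in L^\infty(0,T;(W^{1,2}_0\cap L^{2\gamma})^N)$, $\partial_t\m\in L^2(\ot)^N$, $p\in L^\infty(0,T;W^{1,2}_0)$, and $\m\cdot\nabla p\in L^\infty(0,T;L^2)$;
\item[(D2)] $\m(\cdot,0)=\m_0$ in the sense of $C([0,T];L^2(\Omega)^N)$;
\item[(D3)] for a.e.\ $t$, the weak form of \eqref{e1} holds for all $\psi\in W^{1,2}_0$ with $\m\cdot\nabla\psi\in L^2$, and the weak form of the $i$th component of \eqref{e2} holds for all $\psi\in W^{1,2}_0\cap L^{2\gamma}$ with $\psi\,\partial_{x_i}p\in L^2$.
\end{enumerate}
\end{definition}

Weak solutions were constructed in \cite{HMP,HMPS}. The obstacle to their regularity is that the matrix $A=I+\m\otimes\m$ satisfies only
\[
|\xi|^2\leq A\xi\cdot\xi\leq(1+|\m|^2)|\xi|^2,
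\]
while the right side of \eqref{e2} is merely integrable. A point $z=(y,\tau)\in\ot$ is \emph{regular} if $\m$ is H\"older continuous near it. Put $Q_r(z)=B_r(y)\times(\tau-\frac12r^2,\tau+\frac12r^2)$. Let $\m_{y,r}(t)$ and $p_{y,r}(t)$ be the means over $B_r(y)$, and let $\m_{z,r}$ be the mean over $Q_r(z)$. For a fixed $\beta>0$ set
\begin{align*}
\delta_r(y)&=\esup_{0<t<T}\ \osc_{B_r(y)\cap\Omega}p(\cdot,t),\\
E_r(z)&=\frac1{r^{N+2}}\int_{Q_r(z)}|\m-\m_{z,r}|^2dxdt+\esup_{|t-\tau|<r^2/2}\frac1{r^N}\int_{B_r(y)}|p-p_{y,r}(t)|^2dx+r^{2\beta}.
\end{align*}
Liu and Xu \cite{LX} showed, by a compactness argument, that under (A4) the point $z$ is regular whenever
\begin{equation}\label{lx}
\liminf_{r\to0}E_r(z)=0\quad\text{and}\quad\limsup_{r\to0}|\m_{z,r}|<\infty.
\end{equation}
Our principal aim is a simpler proof of the main regularity result of \cite{X}, which is Theorem 1.5 there. We obtain it in the following slightly stronger form.

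\begin{theorem}\label{partial}
Assume \textup{(H1)} and \textup{(A1)--(A4)}, and let $(\m,p)$ be a weak solution. Suppose that $y\in\Omega$ satisfies
\begin{equation}\label{con}
\limsup_{r\to0}\max_{0\leq t\leq T}|\m_{y,r}(t)|<\infty,\qquad
\limsup_{r\to0}\ \esup_{0<t<T}\frac1{r^{N-2}}\int_{B_r(y)}|\nabla\m|^2dx<\infty.
\end{equation}
Then there are $c,\alpha,R>0$ such that:
\begin{enumerate}
\item[\textup{(i)}] $\delta_r(y)\leq cr^\alpha$ for all $r>0$;
\item[\textup{(ii)}] $\m$ is bounded and locally H\"older continuous in $B_R(y)\times(0,T)$, so every point of $\{y\}\times(0,T)$ is regular;
\item[\textup{(iii)}] \eqref{lx} holds at $z=(y,\tau)$ for every $\tau\in(0,T)$.
\end{enumerate}
\end{theorem}

For $N=2$, Xu later removed \eqref{con} by means of the Stummel--Kato class \cite{X3}. That argument builds on \cite{X} and is confined to the plane; see also \cite{CLX}. For $N=3$ we know of no proof other than the original one, which has four stages:
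\begin{enumerate}
\item an iteration giving local integrability of every power of $|\m|$;
\item oscillation decay for $p$, from a De Giorgi iteration, Moser's logarithm and an auxiliary Dirichlet problem;
\item a weak-type estimate and a Campanato iteration for $\m$, leading to \eqref{lx};
\item the theorem of \cite{LX}, which passes from the point to a neighborhood.
\end{enumerate}

We shorten the second stage and replace the other three by one induction. Let
\[
F=A\nabla p\cdot\nabla p=|\nabla p|^2+(\m\cdot\nabla p)^2.
\]
Formally $(\partial_t-D^2\Delta)|\m|^2\leq2E^2F$. To make $F$ decay on small balls, the elliptic equation needs $L^s$ averages of $|\m|^2$ with $s>N/2$. The heat potential of $F$ returns such averages when $(N-2)s<N$. For $N\leq3$ the exponent $s=2$ meets both requirements. A bound on these averages therefore passes from each radius to half that radius, at every center near $y$. Condition \eqref{lx} then comes out as a consequence of regularity.

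The second part of \cite{X} concerns solutions with the property
\begin{enumerate}
\item[(D4)] $\m$ is bounded and $\sup_{t}\|\nabla p\|_{s,\Omega}<\infty$ for every $s\in(1,\infty)$,
\end{enumerate}
where $\|\cdot\|_{s,\Omega}$ is the norm of $L^s(\Omega)$. The dimension is arbitrary, and one assumes:
\begin{enumerate}
\item[(H5)] $\m_0$ is H\"older continuous on $\oo$;
\item[(H6)] $\partial\Omega$ is $C^1$.
\end{enumerate}
Here the statements of \cite[Theorems 1.7 and 1.8]{X} need a small correction. By \eqref{e1}, property (D4) forces $S\in W^{-1,s}(\Omega)$ for every finite $s$, and this does not follow from the hypotheses. For example, $S=|x-y|^{-5/4}$ lies in $L^{2N/3}(\Omega)$. A standard cut-off function $\eta$ for $B_r(y)$ has $\int S\eta\geq cr^{N-5/4}$ and $\|\nabla\eta\|_{s/(s-1)}\leq cr^{N-1-N/s}$. So no nonzero multiple of $S$ lies in $W^{-1,s}(\Omega)$ for $s>4N$. We therefore use
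\begin{enumerate}
\item[(D4)$^*$] $\m$ is H\"older continuous on $\overline{\ot}$, and $\sup_t\|\nabla p\|_{s,\Omega}<\infty$ for every $s\in[2,\infty)$ such that $S\in W^{-1,s}(\Omega)$.
\end{enumerate}
This implies (D4) whenever $S$ meets the necessary condition just described, for instance when $S\in L^N(\Omega)$. Recall also that $L^{2N/3}(\Omega)\subset W^{-1,2N}(\Omega)$.

\begin{theorem}\label{locexis}
Assume \textup{(A2)}, \textup{(A3)}, \textup{(H5)}, \textup{(H6)} and $S\in W^{-1,2N}(\Omega)$. Then for some $T>0$, depending on the data, \eqref{e1}--\eqref{e4} has a weak solution satisfying \textup{(D4)}$^*$.
\end{theorem}

\begin{theorem}\label{larexis}
Assume \textup{(A2)}, \textup{(A3)}, \textup{(H5)} and \textup{(H6)}. There is $\delta=\delta(\Omega,D,E)>0$ such that, if $\|\m_0\|_{\infty,\Omega}+\|S\|_{\frac{2N}3,\Omega}\leq\delta$, then for every $T>0$ problem \eqref{e1}--\eqref{e4} has a weak solution satisfying \textup{(D4)}$^*$.
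\end{theorem}

In \cite{X}, and in its refinement \cite{X2}, the required smallness depends on $T$. For the problem in $\mathbb R^3$ see \cite{L}, and for bounds uniform in time in planar domains with large $D$ see \cite{CLX}.

Our tools are classical. Lemma \ref{level} is Stampacchia's truncation method, in the differential-inequality form of \cite[Chapter II]{LU}. Lemma \ref{osc} belongs to Trudinger's theory of non-uniformly elliptic equations \cite{T}, sharpened in \cite{BS}. Our proof of it uses Moser's logarithm \cite{M}, as \cite{X} does, and localizes by subtracting a paraboloid, a device familiar from equations in non-divergence form. Lemma \ref{comp} is an inequality of Kato type. The route from energy decay for $p$ to H\"older continuity of $\m$ comes from the thermistor problem \cite{Y} and is also taken in \cite{X}. The truncation in Section \ref{sec4} is adapted from \cite{X}. What we believe to be new is the induction in Section \ref{sec3} and the resulting arrangement of the proofs.

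Section \ref{sec2} proves four lemmas on linear equations. Theorem \ref{partial} is deduced from them in Section \ref{sec3}, and Section \ref{sec4} treats the two existence theorems.

\section{Preliminaries}\label{sec2}
Balls without a specified center are centered at the origin. When (A4) holds we may, and do, take $\frac N2<q\leq2$. The first lemma will give both the boundedness of $p$ and the decay of its oscillation.

\begin{lemma}\label{level}
Let $O\subset\RN$ be bounded and open, $\frac N2<q<\infty$, $0\leq u\in W^{1,2}_0(O)$, and $h\geq0$ with $\|h\|_{q,O}\leq\Lambda$. If
\[
\int_{\{u>k\}}|\nabla u|^2dx\leq\int_{\{u>k\}}h\,(1+u-k)\,dx\quad\text{for all }k>0,
\]
then $\|u\|_{\infty,O}\leq c\|u\|_{1,O}^\theta$, where $c,\theta>0$ depend only on $N,q,|O|,\Lambda$.
\end{lemma}
\begin{proof}
Put $u_k=(u-k)^+$, $a(k)=|\{u>k\}|$ and $\kappa=\frac1N-\frac1{2q}>0$. The inequalities of Sobolev and H\"older give
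\[
\|u_k\|_s\leq ca^{\frac1s-\frac12+\frac1N}\|\nabla u_k\|_2\quad\text{for }s=1\text{ and }s=\tfrac q{q-1}.
\]
Hence $\|\nabla u_k\|_2^2\leq ca^{1-\frac1q}+ca^{\frac12-\frac1{2q}+\kappa}\|\nabla u_k\|_2$. As $a\leq|O|$, it follows that $\|\nabla u_k\|_2\leq ca^{\frac12-\frac1{2q}}$. Thus $J(k)=\|u_k\|_1=\int_k^\infty a$ satisfies
\[
J\leq ca^{1+\kappa}=c(-J')^{1+\kappa}.
\]
With $\theta=\frac\kappa{1+\kappa}$, this says that $(J^\theta)'\leq-1/c$ a.e.\ on $(0,\|u\|_\infty)$. Integration gives $\|u\|_\infty\leq cJ(0)^\theta$.
\end{proof}

Call $\psi\in W^{1,2}$ \emph{admissible} if $\m\cdot\nabla\psi\in L^2$. Admissible functions form a vector space containing the Lipschitz functions. This space is stable under truncation, and under products and smooth functions of its bounded elements. This justifies every test function used below in the elliptic equation.

\begin{lemma}\label{osc}
Assume \textup{(A4)}, and let $A=I+\m\otimes\m$ with $\fint_{B_2}|\m|^4dx\leq K^2$. There is $\varepsilon=\varepsilon(N,q,K)\in(0,1)$ with the following property. If $v$ is admissible, $0\leq v\leq1$, $\|f\|_{q,B_2}\leq\varepsilon$, and $-\dv(A\nabla v)=f$ against admissible test functions with compact support in $B_2$, then
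\[
\osc_{B_{1/2}}v\leq1-\varepsilon.
\]
\end{lemma}
\begin{proof}
Replacing $v$ by $1-v$ if necessary, we may assume that $v\geq\frac12$ on at least half of $B_1$. Let $\varepsilon=e^{-L}$ with $L\geq2$. The constants below do not depend on $L$. Set $w=-\ln(v+\varepsilon)\leq L$ and $h=|f|/\varepsilon$, so that $\|h\|_{q,B_2}\leq1$. For a bounded test function $\psi\geq0$, testing with $\psi/(v+\varepsilon)$ gives
\begin{equation}\label{log}
\int A\nabla w\cdot\nabla\psi\,dx+\int\psi\,A\nabla w\cdot\nabla w\,dx\leq\int h\psi\,dx.
\end{equation}
First take $\psi=\eta^2$, where $\eta\in C_0^\infty(B_2)$ equals $1$ on $B_1$. By Young's inequality,
\[
\int_{B_1}|\nabla w|^2dx\leq4\int A\nabla\eta\cdot\nabla\eta\,dx+2\int h\eta^2dx\leq c.
\]
Since $w\leq\ln2$ on half of $B_1$, Poincar\'e's inequality yields $\int_{B_1}w^+dx\leq c$. Consider
\[
u=\left(\frac wL-|x|^2\right)^+.
\]
This function vanishes outside $B_1$, and $\|u\|_1\leq c/L$. Now take $\psi=(u-k)^+$ in \eqref{log} and discard the second term. On $\{u>k\}$ we have $\nabla w=L(\nabla u+2x)$ and $|2Ax\cdot\nabla u|\leq\frac12A\nabla u\cdot\nabla u+2(1+|\m|^2)$. Therefore
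\[
\int_{\{u>k\}}|\nabla u|^2dx\leq\int_{\{u>k\}}\left[4(1+|\m|^2)+h\,(u-k)\right]dx.
\]
Because $q\leq2$, Lemma \ref{level} applies and gives $u\leq cL^{-\theta}$. Fix $L$ so large that $cL^{-\theta}\leq\frac14$. On $B_{1/2}$ we then have $w\leq L/2$, that is, $v\geq\sqrt\varepsilon-\varepsilon\geq\varepsilon$.
\end{proof}

We turn to the heat equation. Let
\[
G_s(x)=(4\pi D^2s)^{-\frac N2}e^{-\frac{|x|^2}{4D^2s}},\qquad \HH g(\cdot,t)=\int_0^tG_{t-\sigma}*g(\cdot,\sigma)\,d\sigma,
\]
where functions on $\Omega$ are extended by zero. Let $P_s$ be the semigroup generated by $D^2\Delta$ in $\Omega$ with the Dirichlet condition. It is self-adjoint, and $0\leq P_sg\leq G_s*g$ for $g\geq0$ by the maximum principle.

\begin{lemma}\label{comp}
Let $\m\in L^2(0,T;W^{1,2}_0(\Omega)^N)$, with $\partial_t\m\in L^2(\ot)^N$ and $\m(\cdot,0)=\m_0$ bounded. Suppose that $\f\in L^1(\ot)^N$ and that, for a.e.\ $t$, the equation $\partial_t\m-D^2\Delta\m=\f$ holds against bounded test functions in $W^{1,2}_0$. If $\m\cdot\f\leq g$, where $0\leq g\in L^1(\ot)$, then for every $t\in(0,T]$
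\[
|\m(\cdot,t)|^2\leq\|\m_0\|_{\infty,\Omega}^2+2\int_0^tP_{t-\sigma}g(\cdot,\sigma)\,d\sigma\leq\|\m_0\|_{\infty,\Omega}^2+2\HH g(\cdot,t)\quad\text{a.e.\ in }\Omega.
\]
\end{lemma}
\begin{proof}
For $\varepsilon>0$ the function $\Phi(\xi)=(\sqrt{1+\varepsilon|\xi|^2}-1)/\varepsilon$ is convex. Its gradient $\Phi'(\xi)=\xi/\sqrt{1+\varepsilon|\xi|^2}$ is bounded and Lipschitz, and $\Phi'(\m)\cdot\f\leq g$. Given $0\leq\zeta\in C_0^\infty(\Omega)$, let $\phi(\sigma)=P_{t-\sigma}\zeta$ and test with $\phi\,\Phi'(\m)$. Dropping the nonnegative term that contains $\Phi''$, we get
\[
\frac d{d\sigma}\io\Phi(\m)\phi\,dx=\io\left(\phi\,\Phi'(\m)\cdot\partial_\sigma\m+D^2\nabla[\Phi(\m)]\cdot\nabla\phi\right)dx\leq\io g\phi\,dx.
\]
Integrate over $(0,t)$ and let $\varepsilon\downarrow0$, so that $\Phi(\xi)\uparrow\frac12|\xi|^2$. Since $\io P_t\zeta\leq\io\zeta$ and $\zeta$ is arbitrary, the result follows.
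\end{proof}

We abbreviate
\[
[g]_{x,r}=\esup_{0<t<T}\left(\fint_{B_r(x)}|g(\xi,t)|^2d\xi\right)^{\frac12}.
\]
In bounds for integrals over balls, the exceptional set of times can be taken independent of the ball, by approximation with rational centers and radii.

\begin{lemma}\label{pot}
Assume \textup{(A4)}, and let $0<\alpha<\frac12$ and $\Lambda,R>0$. Consider the condition
\begin{equation}\label{morrey}
\esup_{0<t<T}\int_{B_r(x)}|g(\xi,t)|\,d\xi\leq\Lambda\min\{r,R\}^{N-2+2\alpha}.
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] If \eqref{morrey} holds at one point $x$ for all $r\geq\rho>0$, then $[\HH g]_{x,\rho}\leq c\Lambda R^\alpha$, with $c=c(N,\alpha,D,T)$.
\item[\textup{(ii)}] If \eqref{morrey} holds for all $x\in\RN$ and $r>0$, then $\HH g$ is H\"older continuous on $\RN\times[0,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=N-2+\alpha$, so that $0<2\lambda<N$. Then
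\[
G_s(\xi)\leq cs^{\frac\alpha2-1}|\xi|^{-\lambda},\qquad
\left(\fint_{B_\rho(x)}|x'-\xi|^{-2\lambda}dx'\right)^{\frac12}\leq c\max\{\rho,|x-\xi|\}^{-\lambda}.
\]
The second bound is checked separately for $|x-\xi|\geq2\rho$ and $|x-\xi|<2\rho$. By Minkowski's inequality and Fubini's theorem, for a.e.\ $\sigma$ and all $s>0$,
\begin{equation}\label{slice}
\left(\fint_{B_\rho(x)}|G_s*g(\cdot,\sigma)|^2\right)^{\frac12}
\leq cs^{\frac\alpha2-1}\int_\rho^\infty r^{-\lambda-1}\int_{B_r(x)}|g(\xi,\sigma)|\,d\xi\,dr
\leq c\Lambda R^\alpha s^{\frac\alpha2-1}.
\end{equation}
Taking $s=t-\sigma$ and integrating in $\sigma$ proves (i).

For (ii), let $\rho\to0$ in \eqref{slice}. Then $V=G_s*g(\cdot,\sigma)$ satisfies $|V|\leq cs^{\frac\alpha2-1}$ everywhere. Since $G_s=G_{s/2}*G_{s/2}$, $\|\nabla G_s\|_1=cs^{-1/2}$ and $\|\Delta G_s\|_1=cs^{-1}$, we also have $s^{1/2}|\nabla V|+s|\partial_sV|\leq cs^{\frac\alpha2-1}$. Let $t_1\leq t_2$ and $d=|x_1-x_2|+(t_2-t_1)^{1/2}$. Use the bound on $V$ for $\sigma>t_1-d^2$, and the bounds on its derivatives for earlier $\sigma$. This gives
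\[
|\HH g(x_1,t_1)-\HH g(x_2,t_2)|\leq c\int_0^{2d^2}s^{\frac\alpha2-1}ds+c\int_{d^2}^\infty\left(\frac d{\sqrt s}+\frac{d^2}s\right)s^{\frac\alpha2-1}ds\leq cd^\alpha.\qedhere
\]
\end{proof}

\section{Partial regularity of weak solutions}\label{sec3}
Let the hypotheses of Theorem \ref{partial} hold, and fix $r_0\in(0,1]$ with $B_{2r_0}(y)\subset\Omega$. Constants may depend on the data, the solution, $y$ and $r_0$. We extend $\m$ and $F$ by zero and set
\[
U(x,r)=[\,|\m|^2]_{x,r}.
\]

We start with three observations. First, testing \eqref{e1} with $(\pm p-k)^+$ shows that Lemma \ref{level} applies to $(\pm p)^+$ with $h=|S|$. Together with (D1), this gives
\begin{equation}\label{glob}
p\in L^\infty(\ot),\qquad F\in L^\infty(0,T;L^1(\RN)).
\end{equation}
Second, the right side $\f$ of \eqref{e2} is integrable and satisfies $\m\cdot\f\leq E^2F$, and (D3) allows all bounded test functions in $W^{1,2}_0$. By Lemma \ref{comp},
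\begin{equation}\label{key}
|\m|^2\leq\|\m_0\|_{\infty,\Omega}^2+2E^2\HH F.
\end{equation}
Third, the Sobolev--Poincar\'e inequality gives, for $r\leq r_0$,
\[
\left(\fint_{B_r(y)}|\m|^4dx\right)^{\frac14}\leq|\m_{y,r}(t)|+c\left(\frac1{r^{N-2}}\int_{B_r(y)}|\nabla\m|^2dx\right)^{\frac12}.
\]
Using \eqref{con} for small radii, and $\m\in L^\infty(0,T;L^4)$ for the others, we obtain
\begin{equation}\label{M}
M=\sup_{r>0}U(y,r)<\infty.
\end{equation}
This is the only use we make of \eqref{con}.

\begin{clm}\label{decay}
For each $K\geq0$ there are $\alpha=\alpha_K\in(0,\frac12)$ and $c_K$, independent of $x$ and $\rho$, with the following property. If $x\in B_{r_0}(y)$, $\rho>0$, and $U(x,r)\leq K$ for all $r\geq2\rho$, then
\[
\delta_r(x)\leq c_Kr^{\alpha}\quad\text{and}\quad\esup_{0<t<T}\int_{B_r(x)}F\,d\xi\leq c_Kr^{N-2+2\alpha}\qquad\text{for all }r\geq\rho.
\]
\end{clm}
\begin{proof}
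Take $\varepsilon$ from Lemma \ref{osc}, and choose $\alpha\in(0,\frac12)$ with $\alpha\leq2-\frac Nq$ and $4^\alpha(1-\varepsilon)<1$. For $r>r_0/4$ both bounds follow from \eqref{glob}. For $\rho\leq r\leq r_0/4$ and a.e.\ $t$, Lemma \ref{osc} applies to
\[
v(\xi)=\frac{p(x+2r\xi,t)-\einf_{B_{4r}(x)}p(\cdot,t)}{\delta_{4r}(x)+\varepsilon^{-1}(1+\|S\|_{q,\Omega})(2r)^{2-N/q}}
\]
and yields $\delta_r(x)\leq(1-\varepsilon)\delta_{4r}(x)+cr^\alpha$. The finite number $\Theta=\sup_{r\geq\rho}r^{-\alpha}\delta_r(x)$ therefore satisfies $\Theta\leq4^\alpha(1-\varepsilon)\Theta+c$. This proves the first bound.

For the second, test \eqref{e1} with $(p-p_{x,2r}(t))\eta^2$, where $\eta\in C_0^\infty(B_{2r}(x))$, $0\leq\eta\leq1$, $\eta=1$ on $B_r(x)$ and $|\nabla\eta|\leq c/r$. By Young's inequality and $U(x,2r)\leq K$,
\[
\int_{B_r(x)}F\leq\frac{c\,\delta_{2r}(x)^2}{r^2}\int_{B_{2r}(x)}(1+|\m|^2)+2\delta_{2r}(x)\int_{B_{2r}(x)}|S|
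\leq cr^{N-2+2\alpha}+cr^{\alpha+N-\frac Nq}.
\]
The last exponent is at least $N-2+2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
Assertion (i) is Claim \ref{decay} with $x=y$, $K=M$ and $\rho$ arbitrarily small.

\emph{Step 1: $\m$ is bounded near $y$.} Let $R\in(0,r_0]$, to be chosen below, and let $x\in B_R(y)$. For $r\geq R$ we have $B_r(x)\subset B_{2r}(y)$, so that
\begin{equation}\label{start}
U(x,r)\leq2^{N/2}M\leq3M\quad\text{for all }r\geq R.
\end{equation}
Split $F=F_1+F_2$, where $F_1=F\chi_{B_R(x)}$. The function $F_2$ vanishes on $B_R(x)$. By \eqref{start} and Claim \ref{decay}, it satisfies \eqref{morrey} at $x$ for every $r>0$, with $(c_{3M},\alpha_{3M},\operatorname{diam}\Omega)$ in place of $(\Lambda,\alpha,R)$. Hence \eqref{key} and Lemma \ref{pot}(i) give
\begin{equation}\label{split}
U(x,\rho)\leq K_0+2E^2[\HH F_1]_{x,\rho}\quad\text{for all }\rho>0,
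\end{equation}
with a constant $K_0\geq3M$ that is \emph{independent of $R$, $x$ and $\rho$}. Put $K=K_0+1$.

Suppose now that $\rho\leq R$ and that $U(x,r)\leq K$ for all $r\geq2\rho$. By Claim \ref{decay}, $F_1$ satisfies \eqref{morrey} at $x$ for all $r\geq\rho$, with parameters $(c_K,\alpha_K,R)$. So \eqref{split} and Lemma \ref{pot}(i) yield
\[
U(x,\rho)\leq K_0+c_K'R^{\alpha_K},
\]
where $c'_K$ is again independent of $R$, $x$ and $\rho$. Fix $R$ so that $c'_KR^{\alpha_K}\leq1$. Then $U(x,\rho)\leq K$.

Thus, if $U(x,r)\leq K$ for all $r\geq2^{-j}R$, the same is true for all $r\geq2^{-j-1}R$. The case $j=0$ is \eqref{start}. By induction,
\begin{equation}\label{all}
U(x,r)\leq K\quad\text{for all }x\in B_R(y)\text{ and }r>0.
\end{equation}
Lebesgue's differentiation theorem gives $|\m|^2\leq K$ a.e.\ in $B_R(y)\times(0,T)$.

\emph{Step 2: H\"older continuity.} Let $\g=\f\chi_{B_R(y)}$. By Step 1, $|\g|\leq(E^2F+c)\chi_{B_R(y)}$. A ball of radius $r$ that meets $B_R(y)$ lies in a ball of radius $2r$ centered in $B_R(y)$. Hence \eqref{all}, Claim \ref{decay} and \eqref{glob} show that $\g$ satisfies \eqref{morrey} for all centers and radii, with $\alpha=\alpha_K$ and some $\Lambda$. By Lemma \ref{pot}(ii), $\HH\g$ is H\"older continuous. The difference $\m-\HH\g$ solves the homogeneous heat equation in $B_R(y)\times(0,T)$ in the sense of distributions, so it is smooth there. This proves (ii).

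Finally, the continuity of $\m$ at $z=(y,\tau)$ and assertion (i) give $\m_{z,r}\to\m(z)$ and
\[
E_r(z)\leq c\left(\osc_{Q_r(z)}\m\right)^2+c\,\delta_r(y)^2+r^{2\beta}\to0\quad\text{as }r\to0.
\]
This is (iii).
\end{proof}

\section{Proof of Theorems \ref{locexis} and \ref{larexis}}\label{sec4}
In this section $N\geq2$ is arbitrary. We use two standard linear results, valid under (A3), (H5) and (H6).
\begin{enumerate}
\item[(L1)] For $\n\in C(\oo)^N$ and $2\leq s<\infty$, the operator $\LL_\n=-\dv[(I+\n\otimes\n)\nabla\,\cdot\,]$ is an isomorphism from $W^{1,s}_0(\Omega)$ onto $W^{-1,s}(\Omega)$; see \cite{AQ}.
\item[(L2)] For $\g\in L^\infty(0,T;L^N(\Omega)^N)$, let $\w$ solve $\partial_t\w-D^2\Delta\w=\g$ with zero boundary values and initial value $\m_0$. Then $\w\in L^\infty(0,T;W^{1,2}_0)$ and $\partial_t\w\in L^2(\ot)$. As $\g$ ranges over a bounded set, $\w$ stays bounded in $C^{\nu,\nu/2}(\overline{\ot})$ for some $\nu>0$; see \cite[Chapter III]{LSU}.
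\end{enumerate}
The map $\n\mapsto\LL_\n$ is continuous from the uniform norm to the operator norm. By (L1), so is $\n\mapsto\LL_\n^{-1}$.

One construction serves both theorems. Fix $\ba\in C(\oo)^N$. Choose $\varepsilon>0$ so that the operators $\LL_\n^{-1}:W^{-1,2N}\to W^{1,2N}_0$ are uniformly bounded on the ball $\|\n-\ba\|_{\infty,\Omega}\leq\varepsilon$. Put
\[
p_\n=\LL_\n^{-1}S,\qquad\f(\n)=E^2(\n\cdot\nabla p_\n)\nabla p_\n-|\n|^{2(\gamma-1)}\n,\qquad
\Pi\m=\ba+\frac{\varepsilon(\m-\ba)}{\max\{\varepsilon,|\m-\ba|\}}.
\]
Since $\gamma>\frac12$, the map $\f$ is bounded and continuous from this ball into $L^N(\Omega)^N$. Send $\m\in C(\overline{\ot})^N$ to the function $\w$ of (L2) with $\g=\f(\Pi\m)$. By (L2), this map has relatively compact range in $C(\overline{\ot})^N$. It is continuous into $L^2(\ot)^N$ by the energy estimate, and hence into $C(\overline{\ot})^N$ by compactness. Schauder's theorem gives a H\"older continuous solution of
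\begin{equation}\label{trunc}
\partial_t\m-D^2\Delta\m=\f(\Pi\m)\quad\text{in }\ot
\end{equation}
with the required initial and boundary values. Set $p=p_{\Pi\m}$.

On any interval $[0,T']$ where $|\m-\ba|\leq\varepsilon$ we have $\Pi\m=\m$, so $(\m,p)$ is a weak solution of \eqref{e1}--\eqref{e4} there. It satisfies (D4)$^*$: if $S\in W^{-1,s}$, then $t\mapsto\LL_{\m(t)}^{-1}S$ is continuous, hence bounded, from $[0,T']$ into $W^{1,s}_0$. It remains to arrange that $|\m-\ba|\leq\varepsilon$.

\begin{proof}[Proof of Theorem \ref{locexis}]
Take $\ba=\m_0$ and solve \eqref{trunc} with $T=1$. By (L2), $|\m(x,t)-\m_0(x)|\leq ct^{\nu/2}$, where $c$ and $\nu$ depend only on the data. This is at most $\varepsilon$ for $t\leq\min\{1,(\varepsilon/c)^{2/\nu}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{larexis}]
Take $\ba=0$ and any $T>0$. Then $\varepsilon$ depends only on $\Omega$, and $\|\nabla p\|_{2N,\Omega}\leq c(\Omega)\|S\|_{\frac{2N}3,\Omega}$ for all $t$. Since $\Pi\m$ is $\m$ times a factor in $(0,1]$,
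\[
\m\cdot\f(\Pi\m)\leq E^2|\m|^2|\nabla p|^2.
\]
Comparison with $G_s$ gives $\|P_sg\|_\infty\leq cs^{-1/2}\|g\|_N$. For $s\geq1$ we also have $\|P_sg\|_\infty\leq c\|P_{s-1}g\|_2\leq ce^{-\mu s}\|g\|_N$, where $\mu>0$ is the first Dirichlet eigenvalue of $-D^2\Delta$. Thus $\int_0^\infty\|P_s\|_{L^N\to L^\infty}ds<\infty$, and Lemma \ref{comp} yields
\[
\|\m\|_{\infty,\ot}^2\leq\|\m_0\|_{\infty,\Omega}^2+c_*\|S\|_{\frac{2N}3,\Omega}^2\|\m\|_{\infty,\ot}^2,\qquad c_*=c_*(\Omega,D,E).
\]
Choose $\delta>0$ with $c_*\delta^2\leq\frac12$ and $2\delta^2\leq\varepsilon^2$. Then $\|\m\|_{\infty,\ot}\leq\varepsilon$, whatever the value of $T$.
\end{proof}

\end{document}
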